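\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4}

\newtheorem{Main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{Rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ta}{\mathbf{t}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}

\title{The components of the spaces of closed curves of bounded curvature on $\Sp^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $\kappa>0$, let $\cC\Sp^n(\kappa)$ be the space of closed regular curves on the unit sphere $\Sp^n$ whose geodesic curvature is less than $\kappa$ in norm. For $n=2$, the connected components of this space were determined by Saldanha and Z\"uhlke. We determine them for every $n\geq 3$. Their number is $\lfloor(1+\kappa+\sqrt{1+\kappa^2})/(2\kappa)\rfloor$, whatever the dimension, and the component of a curve is determined by its length. Every component but one is homotopy equivalent to the unit tangent bundle of $\Sp^n$. The proofs rest on two facts about the critical points of the maximal curvature: apart from great circles they are unstable, and they satisfy a sharp lower bound on length.
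\end{abstract}

\section{Introduction}

A closed curve $\gamma:\R/2\pi\Z\to\Sp^n$ of class $C^2$ is \emph{regular} if $\gamma'$ never vanishes. We write $L(\gamma)$ for its length and $K(\gamma)$ for the maximum of the norm of its geodesic curvature vector. For $\kappa>0$, let $\cC\Sp^n(\kappa)$ be the space of closed regular curves with $K(\gamma)<\kappa$, with the $C^2$ topology. Throughout the paper $n\geq3$. By a theorem of Smale (\cite{Sma58}), any two closed regular curves on $\Sp^n$ are then regularly homotopic. Our aim is to decide when the homotopy can be chosen inside $\cC\Sp^n(\kappa)$.

Set $L_0=0$ and, for integers $m\geq1$, define $\kappa_m>0$ and $L_m>0$ by
\[
\kappa_m=\frac12\left(\frac1m+\frac1{m+1}\right),\qquad
\left(\frac{2\pi}{L_m}\right)^2=\frac12\left(\frac1{m^2}+\frac1{(m+1)^2}\right).
\]
Thus $2\pi m<L_m<2\pi(m+1)$, and the sequence $\kappa_m=\frac34,\frac5{12},\frac7{24},\dots$ decreases to $0$. The number of indices $m$ with $\kappa_m\geq\kappa$ is
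\[
M=\left\lfloor\frac{1-\kappa+\sqrt{1+\kappa^2}}{2\kappa}\right\rfloor .
\]

\begin{Main}\label{thA}
For $n\geq3$ and $\kappa>0$, the space $\cC\Sp^n(\kappa)$ has exactly $M+1$ connected components, namely
\begin{align*}
\cC_m&=\{\gamma\in\cC\Sp^n(\kappa)\;|\;L_{m-1}<L(\gamma)<L_m\},\qquad 1\leq m\leq M,\\
\cC_{M+1}&=\{\gamma\in\cC\Sp^n(\kappa)\;|\;L(\gamma)>L_M\}.
\end{align*}
\end{Main}

In particular, the space is connected if and only if $\kappa>3/4$. A great circle traversed $m$ times can be deformed in $\cC\Sp^n(\kappa)$ to one traversed $m+1$ times if and only if $\kappa>\kappa_m$.

Let $G_m$ be the set of curves $\theta\mapsto A\cos(m\theta)+B\sin(m\theta)$, where $(A,B)$ is an orthonormal pair in $\R^{n+1}$. We call them \emph{iterated great circles}. Each $G_m$ is a copy of the Stiefel manifold $V=V_2(\R^{n+1})$, that is, of the unit tangent bundle of $\Sp^n$.

\begin{Main}\label{thB}
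For $1\leq m\leq M$, the inclusion $G_m\subset\cC_m$ is a homotopy equivalence.
\end{Main}

We do not determine the homotopy type of the last component $\cC_{M+1}$. Its homology surjects onto that of the space of all closed regular curves (Remark~\ref{last}).

\bigskip

Questions of this kind go back to Dubins (\cite{Dub61}), who asked about the components of spaces of plane curves of bounded curvature, and to Little (\cite{Lit70}), who proved that the closed curves of positive curvature on $\Sp^2$ form three components. The plane was treated by Saldanha and Z\"uhlke in \cite{SZ16}. The closest earlier work is their theorem on the $2$-sphere (\cite{SZ13}). For curvature in $(-\kappa,\kappa)$, it says that there are $\lfloor\pi/(2\arctan\kappa)\rfloor+1$ components and that all but two are homotopy equivalent to $\mathrm{SO}_3$. Their proof uses parallel curves and rotation numbers, which are special to surfaces. More generally, Gromov (\cite{Gro25}, Section~1) proposes to study the homotopy types of the spaces of immersions $X\to Y$ with normal curvature bounded by a constant, and the immersions whose curvature cannot be decreased by a regular homotopy. Our results concern the case where $X$ is a circle and $Y=\Sp^n$. We know of no earlier determination of the components for any $n\geq3$.

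That there are at least $M+1$ components follows from a short Fourier argument. For the rest we regard $K$ as a nonsmooth Morse function. We allow curves of class $C^{1,1}$, for which $K$ is an essential supremum. A closed curve with $K>0$ is called \emph{critical} if no variation decreases $K$ to first order (Definition~\ref{defcrit}).

\begin{Main}\label{thC}
The only local minima of $K$, among closed regular curves of class $C^{1,1}$ on $\Sp^n$ with unconstrained length, are the parametrizations of iterated great circles.
\end{Main}

\begin{Main}\label{thD}
Let $\gamma$ be a critical curve and let $\omega=\sqrt{1+K(\gamma)^2}$. Then $\gamma$ lies on a great $3$-sphere and
\[
L(\gamma)\geq\frac{2\pi}{\sqrt{2\omega(\omega-1)}}.
\]
For each $m\geq1$, equality holds for a helix with $K=\kappa_m$ and $L=L_m$.
\end{Main}

The first order conditions for such problems are known, as is the fact that their solutions are three-dimensional. See Sussmann (\cite{Sus95}) and Moser (\cite{Mos22}) for Euclidean space, and Gallagher and Moser (\cite{GM23}) for the equations on Riemannian manifolds. We derive what we need directly. Theorem~\ref{thC} is in the spirit of the instability theorem of Langer and Singer for closed elastic curves (\cite{LS85}). For Theorem~\ref{thD} we pass from a curve on $\Sp^3$ to its left part, a curve on $\Sp^2$, as in the decomposition of Alves and Saldanha (\cite{AS19}); compare Kitagawa's description of flat tori (\cite{Kit88}).

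\bigskip

The paper is organized as follows.

In Section~\ref{sec2} we fix notation, show that the lengths $L_1,\dots,L_M$ do not occur in $\cC\Sp^n(\kappa)$, and estimate the curvature of an average of nearby curves.

In Section~\ref{sec3} we compute the first and second variations of $K$ and prove Theorem~\ref{thC}. The destabilizing variation is the Lagrange multiplier itself.

In Section~\ref{sec4} we study the left part of a critical curve and prove Theorem~\ref{thD}.

Finally, Section~\ref{sec5} contains the proofs of Theorems~\ref{thA} and~\ref{thB}.

\section{Basic definitions and properties}\label{sec2}

In this section we introduce the curves with which we shall work. We then prove two elementary estimates, one for lengths and one for averages.

\subsection{Curvature and length}

A periodic map $x:\R\to\R^{n+1}$ of class $C^{1,1}=W^{2,\infty}$ is \emph{admissible} if $x\wedge x'$ never vanishes. It represents the closed regular curve $x/|x|$ on $\Sp^n$. The speed and the norm of the geodesic curvature of this curve are
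\begin{equation}\label{curv}
\frac{|x\wedge x'|}{|x|^2}\qquad\text{and}\qquad
k_x=\frac{|x|^3\,|x\wedge x'\wedge x''|}{|x\wedge x'|^3}=\frac{|x|^3\,|P_xx''|}{|x\wedge x'|^2},
\end{equation}
where $P_x$ is the orthogonal projection onto $\{x,x'\}^\perp$. We let $L(x)$ be the length of $x/|x|$ and $K(x)$ the essential supremum of $k_x$.

A curve is \emph{normalized} if it is admissible, is defined on $\R/2\pi\Z$, lies on $\Sp^n$ and has constant speed. We write $x^\natural$ for the normalized parametrization of $x/|x|$ with the same initial point. The map $x\mapsto x^\natural$ is continuous for the $C^1$ topology. Sets of normalized curves are always given the $C^1$ norm, denoted by $\|\cdot\|$.

When $\gamma$ lies on $\Sp^n$ and is parametrized by arc length $s\in\R/L\Z$, we write
\[
\ta=\gamma',\qquad a=\gamma''+\gamma .
\]
Then $a$ is the geodesic curvature vector, and it is \emph{normal}, that is, orthogonal to $\gamma$ and $\ta$. The mean value of a function $f$ on $\R/L\Z$ is denoted by $\av f$.

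\begin{lemma}\label{gap}
Let $\gamma$ be a closed curve of length $L$ and let $\mu=2\pi/L$. For every integer $m\geq0$,
\begin{equation}\label{gapeq}
K(\gamma)^2\geq(1-m^2\mu^2)\big((m+1)^2\mu^2-1\big).
\end{equation}
In particular $L\geq2\pi/\sqrt{1+K(\gamma)^2}$, and if $L=L_m$ with $m\geq1$ then $K(\gamma)\geq\kappa_m$.
\end{lemma}

\begin{proof}
Write $\gamma(s)=\sum_{j\in\Z}c_je^{ij\mu s}$ and $y_j=j^2\mu^2-1$. Parseval's identity for $\gamma$, $\ta$ and $a$ gives
\[
\sum|c_j|^2=1,\qquad\sum y_j|c_j|^2=0,\qquad\sum y_j^2|c_j|^2=\av{|a|^2}\leq K(\gamma)^2 .
\]
We have $(y_j-y_m)(y_j-y_{m+1})\geq0$ for all $j$. Summing with weights $|c_j|^2$ gives $K(\gamma)^2\geq-y_my_{m+1}$, which is \eqref{gapeq}. The case $m=0$ is the lower bound for $L$. For $m\geq1$, the right side of \eqref{gapeq} equals
\begin{equation}\label{square}
\kappa_m^2-m^2(m+1)^2\big(\mu^2-(2\pi/L_m)^2\big)^2 ,
\end{equation}
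and the last assertion follows.
\end{proof}

\begin{example}\label{helix}
For $m\geq1$ and $0\leq\tau\leq\pi/2$, consider the helix
\[
\theta\mapsto\big(\cos\tau\;e^{im\theta},\ \sin\tau\;e^{i(m+1)\theta}\big)\in\Sp^3\subset\Sp^n .
\]
It has constant speed and constant curvature, and its only frequencies are $\pm m$ and $\pm(m+1)$. So equality holds in \eqref{gapeq}. By \eqref{square}, these helices form a path from $G_m$ to $G_{m+1}$ along which $K\leq\kappa_m$. The one of length $L_m$ has $K=\kappa_m$.
\end{example}

Let $\cN(c,\ell)$ be the set of normalized curves with $K\leq c$ and $L\leq\ell$. A normalized curve of speed $v$ satisfies $\gamma''=v^2(a-\gamma)$, and $v$ is bounded below on $\cN(c,\ell)$ by Lemma~\ref{gap}. The Arzel\`a--Ascoli theorem and weak-$*$ convergence of second derivatives show that $\cN(c,\ell)$ is compact and that $K$ is lower semicontinuous on it. The length is continuous.

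\subsection{Averaging curves}

The function $K$ is not continuous for the $C^1$ topology, but it is convex up to a quadratic error.

\begin{lemma}\label{aver}
Given $c,\ell>0$, there exist $r,C>0$ with the following property. Let $\gamma_0\in\cN(c,\ell)$, and let $\pi$ be a probability measure on $\cN(c,\ell)$ such that
\[
\|\gamma-\gamma_0\|\leq r\qquad\text{and}\qquad K(\gamma)+C\|\gamma-\gamma_0\|^2\leq b
\]
for $\pi$-almost every $\gamma$. Then $x=\int\gamma\,d\pi$ is admissible and $K(x)\leq b$.
\end{lemma}

\begin{proof}
Let $v$ be the speed of $\gamma$, and set $U=\int v^2d\pi$ and $\Delta=\int\|\gamma-\gamma_0\|^2d\pi$. Implied constants depend only on $c$ and $\ell$. The quantities $\gamma$, $\gamma'$, $v^2$ and $\gamma\wedge\gamma'$ differ from their values at $\gamma_0$ by $O(\|\gamma-\gamma_0\|)$. Hence, for any two of them, the average of the product is the product of the averages up to $O(\Delta)$. It follows that
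\[
|x\wedge x'|^2=\int|\gamma\wedge\gamma'|^2d\pi+O(\Delta)=U+O(\Delta),
\]
which is bounded away from zero if $r$ is small. From $\gamma''=v^2(a-\gamma)$ we also get, almost everywhere,
\[
|P_xx''|\leq|x''+Ux|\leq\int v^2K(\gamma)\,d\pi+O(\Delta).
\]
Since $|x|\leq1$ and $v$ is bounded below, \eqref{curv} gives
\[
K(x)\leq\frac1U\int v^2\big(K(\gamma)+C\|\gamma-\gamma_0\|^2\big)\,d\pi\leq b
\]
for a suitable $C$.
\end{proof}

Let $\chi_\eps$ be an even nonnegative mollifier supported in $[-\eps,\eps]$, and set $S_\eps\gamma=(\chi_\eps*\gamma)/|\chi_\eps*\gamma|$.

\begin{lemma}\label{smooth}
Let $c<\kappa$ and $\ell>0$. For all small $\eps>0$, the operator $S_\eps$ maps $\cN(c,\ell)$ continuously into $\cC\Sp^n(\kappa)$ and fixes the iterated great circles in $\cN(c,\ell)$.
\end{lemma}

\begin{proof}
The convolution is an average of translates of $\gamma$. They have the same value of $K$ and lie within $O(\eps)$ of $\gamma$. Lemma~\ref{aver} gives $K(S_\eps\gamma)\leq c+O(\eps^2)$. Convolution is continuous from $C^1$ to $C^2$, and it multiplies an iterated great circle by a constant close to $1$.
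\end{proof}

A compact family in $\cC\Sp^n(\kappa)$ can be deformed to its normalization by reparametrizing. It can then be deformed to its image under $S_\eps$ by letting $\eps$ increase from $0$. Both deformations fix iterated great circles. By Lemma~\ref{smooth}, it therefore suffices to construct our homotopies among normalized curves, continuously for the $C^1$ topology, provided that $\sup K<\kappa$ along them.

\begin{definition}
Two normalized curves are \emph{equivalent} if they are joined by a path of normalized curves along which $\sup K<\kappa$.
\end{definition}

\begin{lemma}\label{closed}
If $\gamma_j\to\gamma$ in $\cN(c,\ell)$ and $c<\kappa$, then $\gamma_j$ is equivalent to $\gamma$ for large $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{aver}, $K\leq c+C\|\gamma_j-\gamma\|^2$ along the path $((1-u)\gamma+u\gamma_j)^\natural$, $0\leq u\leq1$.
\end{proof}

\section{Critical curves}\label{sec3}

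The goal of this section is to prove Theorem~\ref{thC}. To keep minimizing sequences from becoming infinitely long in Section~\ref{sec5}, we treat the more general functional
\[
F_\delta=K+\delta\log L,\qquad\delta\geq0 .
\]
We fix a closed curve $\gamma$ of class $C^{1,1}$, parametrized by arc length, and assume that
\[
k=K(\gamma)>0,\qquad k\geq4\delta .
\]
We put $\omega=\sqrt{1+k^2}$. A \emph{variation} is a map $\xi\in W^{2,\infty}(\R/L\Z,\R^{n+1})$. The \emph{normal derivative} of a Lipschitz normal field $w$ is the normal component of $w'$, namely $\dot w=w'+\ip wa\ta$.

\begin{definition}\label{defcrit}
The curve $\gamma$ is \emph{critical} if there is no variation $\xi$ and no $\sigma>0$ such that $K(\gamma+\eps\xi)\leq k-\sigma\eps$ for all small $\eps>0$.
\end{definition}

\subsection{The first variation}

For $x=\gamma+\eps\xi$ we have $x''+x=a+\eps(\xi''+\xi)$. Hence \eqref{curv} gives, uniformly almost everywhere,
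\begin{equation}\label{first}
k_x^2=|a+\eps D\xi|^2+O(\eps^2),\qquad
\log L(x)=\log L-\eps\,\av{\ip\xi a}+O(\eps^2),
\end{equation}
where
\[
D\xi=P_\gamma(\xi''+\xi)+\big(\ip\xi\gamma-2\ip{\xi'}\ta\big)a .
\]
Set $D_\delta\xi=D\xi-(\delta/k)\,\av{\ip\xi a}\,a$.

\begin{definition}
A \emph{multiplier} is a nonzero integrable normal field $p$ such that $\ip ap=k|p|$ almost everywhere and $\int\ip{D_\delta\xi}p\,ds=0$ for every variation $\xi$.
\end{definition}

\begin{lemma}\label{exist}
Either there is a multiplier, or there are $\xi$ and $\sigma>0$ such that $F_\delta(\gamma+\eps\xi)\leq F_\delta(\gamma)-\sigma\eps$ for all small $\eps>0$.
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{range}
\parbox{0.8\textwidth}{the range of $D_\delta$ contains all bounded normal fields that are orthogonal to a certain finite set of integrable fields.}
\end{equation}
Indeed, given a bounded normal field $w$, solve the linear equation $\xi''+\xi+(\ip\xi\gamma-2\ip{\xi'}\ta)a=w$ on $[0,L]$ with $\xi(0)=\xi'(0)=0$. The quantities $\xi(L)$, $\xi'(L)$ and $\av{\ip\xi a}$ are integrals of $w$ against bounded kernels. If they vanish, then $\xi$ is a variation and $D_\delta\xi=w$.

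Suppose that $a+D_\delta\xi=w$ for some $\xi$, with $\|w\|_\infty<k$. Put $h=\delta\,\av{\ip\xi a}$. Then $a+\eps D\xi=(1-\eps+\eps h/k)a+\eps w$, and \eqref{first} gives
\[
F_\delta(\gamma+\eps\xi)\leq F_\delta(\gamma)-\eps(k-\|w\|_\infty)+O(\eps^2).
\]

Otherwise, the Hahn--Banach theorem provides a functional of norm one on the bounded normal fields which vanishes on the range of $D_\delta$ and is at least $k$ at $a$. By \eqref{range}, it is integration against an integrable normal field $p$. Thus $\int\ip ap\geq k\int|p|$. Since $|a|\leq k$, this forces $\ip ap=k|p|$ almost everywhere.
\end{proof}

\begin{lemma}\label{mult}
Let $p$ be a multiplier, and set $\rho=|p|$ and $\lambda=\delta k\av\rho$. Then $p$ is of class $C^{1,1}$ and has only simple zeros. With $\no=p/\rho$, we have almost everywhere
\begin{equation}\label{ode}
a=k\no,\qquad\ddot p+\omega^2p=\lambda\no .
\end{equation}
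The quantity $E=|\dot p|^2+\omega^2\rho^2-2\lambda\rho$ is constant, and
\begin{equation}\label{energy}
\av{|\dot p|^2}\leq\omega^2\av{\rho^2},\qquad E\geq(2\omega^2-3\delta k)\av{\rho^2}>0 .
\end{equation}
Moreover, every multiplier is a positive constant times $p$.
\end{lemma}

\begin{proof}
The definition of a multiplier says that, in the sense of distributions,
\[
(p'+2k\rho\ta)'=\delta\av\rho\,a-p-k\rho\gamma .
\]
Hence $p'$ is integrable and $p$ is continuous. The right side is then bounded, so $p'+2k\rho\ta$ is Lipschitz. It follows that $p$ is Lipschitz, and then that $p'$ is Lipschitz. We have $p'+2k\rho\ta=\dot p+k\rho\ta$ and $\rho a=kp$. Taking normal components therefore gives
\[
\ddot p+\omega^2p=\delta\av\rho\,a .
\]
Also $\ip a{\dot p}=k\rho'$ almost everywhere, since both sides vanish almost everywhere on the zero set of $p$. So $E$ is constant. Pairing the equation with $p$ and integrating gives $\av{|\dot p|^2}=\omega^2\av{\rho^2}-\lambda\av\rho$. Hence $E=2\omega^2\av{\rho^2}-3\delta k\av\rho^{\,2}$, and \eqref{energy} follows. At a zero of $p$ we have $|\dot p|^2=E>0$. Thus the zeros are simple and finite in number, and \eqref{ode} holds.

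In particular, the zeros of a multiplier are exactly the points at which $a$ jumps to its opposite. So if $q$ is another multiplier, then $q=fp$ for a continuous positive function $f$. If $f$ were not constant, $q-(\min f)p$ would be a multiplier whose ratio to $p$ has a zero, which we have just excluded.
\end{proof}

\subsection{Proof of Theorem~\ref{thC}}

Theorem~\ref{thC} is the case $\delta=0$ of the following result, since $K=0$ characterizes the iterated great circles.

\begin{proposition}\label{unstable}
If $K(\gamma)>0$ and $K(\gamma)\geq4\delta$, there are variations $\xi,\eta$ such that $F_\delta(\gamma+\eps\xi+\eps^2\eta)<F_\delta(\gamma)$ for all small $\eps>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{exist} we may assume that there is a multiplier $p$. By Lemma~\ref{mult} it is a variation, and we take $\xi=p$. All expansions below are uniform almost everywhere.

For $x=\gamma+\eps p$, equation \eqref{ode} gives
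\begin{align*}
x'&=(1-\eps k\rho)\ta+\eps\dot p,\\
x''&=(1-\eps k\rho)(k\no-\gamma)-2\eps k\rho'\ta+\eps(\lambda-\omega^2\rho)\no .
\end{align*}
Modulo $x$ and $x'$, the vector $x''$ equals
\begin{align*}
y&=x''+(1-\eps k\rho)x+\frac{2\eps k\rho'}{1-\eps k\rho}\,x'\\
&=\big(k+\eps(\lambda-2k^2\rho)-\eps^2k\rho^2\big)\no+2\eps^2k\rho'\dot p+O(\eps^3).
\end{align*}
Now $\ip yx=\eps k\rho+O(\eps^2)$ and $\ip y{x'}=\eps k\rho'+O(\eps^2)$, so
\[
|P_xx''|=k+\eps(\lambda-2k^2\rho)+\tfrac32\eps^2k(\rho'^2-\rho^2)+O(\eps^3).
\]
Furthermore,
\[
|x|^2=1+\eps^2\rho^2,\qquad|x\wedge x'|^2=1-2\eps k\rho+\eps^2(\omega^2\rho^2+|\dot p|^2)+O(\eps^3).
\]
Substituting in \eqref{curv}, we find
\begin{align*}
k_x&=k+\eps\lambda+\eps^2k\big(\tfrac32\rho'^2-E\big)+O(\eps^3),\\
\log L(x)&=\log L-\eps k\av\rho+\tfrac12\eps^2\big(\av{|\dot p|^2}-\av{\rho^2}-k^2\av\rho^{\,2}\big)+O(\eps^3).
\end{align*}
Since $\lambda=\delta k\av\rho$, the first order terms cancel in $k_x+\delta\log L(x)$. For $z=\gamma+\eps p+\eps^2\eta$ we thus obtain
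\begin{equation}\label{second}
k_z+\delta\log L(z)=F_\delta(\gamma)+\eps^2\big(g+\ip{D_\delta\eta}\no\big)+O(\eps^3),
\end{equation}
where the bounded function $g$ does not depend on $\eta$ and, by \eqref{energy}, satisfies
\[
g\leq k\big(\tfrac32\rho'^2-E\big)+\tfrac12\delta\omega^2\av{\rho^2}.
\]

We claim that $\av{\rho g}<0$. By \eqref{ode} and the definition of $E$,
\[
(\rho\rho')'=E-2\omega^2\rho^2+3\lambda\rho,\qquad\rho'^2\leq|\dot p|^2=E-\omega^2\rho^2+2\lambda\rho .
\]
Multiply both relations by $\rho$ and take means, integrating by parts in the first:
\[
\av{\rho\rho'^2}=2\omega^2\av{\rho^3}-E\av\rho-3\lambda\av{\rho^2},\qquad
\av{\rho\rho'^2}\leq E\av\rho-\omega^2\av{\rho^3}+2\lambda\av{\rho^2}.
\]
Adding the first to twice the second gives $3\av{\rho\rho'^2}\leq E\av\rho+\lambda\av{\rho^2}$. Therefore, by \eqref{energy},
\[
\av{\rho g}\leq\frac{\av\rho}2\Big(-kE+\delta(k^2+\omega^2)\av{\rho^2}\Big)
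\leq\frac{\av\rho\;\av{\rho^2}}2\big(-2k\omega^2+4\delta k^2+\delta\omega^2\big).
\]
This is negative because $4\delta\leq k$ and $k<\omega$.

It remains to choose $\eta$ so that $g+\ip{D_\delta\eta}\no$ has negative essential supremum. If this were impossible, the Hahn--Banach theorem would give a nonzero positive functional on $L^\infty$ which vanishes on all the functions $\ip{D_\delta\eta}\no$ and is nonnegative at $g$. By \eqref{range}, it is integration against an integrable function $f\geq0$. Then $f\no$ is a multiplier, so $f$ is a positive multiple of $\rho$ by Lemma~\ref{mult}. This contradicts $\av{\rho g}<0$. Hence $\eta$ exists, and \eqref{second} completes the proof.
\end{proof}

\section{Decomposition of critical curves on $\Sp^3$}\label{sec4}

In this section we prove Theorem~\ref{thD}. We show that the left part of a critical curve turns monotonically around a fixed axis. Since it is closed, it makes at least one full turn, and we bound the mean rate of turning.

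\subsection{The left part}

Let $\gamma$ be critical, with $k$ and $\omega$ as before. Lemmas~\ref{exist} and~\ref{mult}, with $\delta=0$, give a multiplier $p$ with $\ddot p+\omega^2p=0$. Regard $\gamma$ as defined on $\R$ and use a parallel frame of the normal bundle. After a shift of $s$, there are orthonormal normal fields $\nu_1,\nu_2$ with $\dot\nu_1=\dot\nu_2=0$, and constants $A>0$, $0\leq B\leq A$, such that
\[
p=A\cos(\omega s)\,\nu_1-B\sin(\omega s)\,\nu_2 .
\]
Since $a=kp/\rho$, the derivatives of $\gamma,\ta,\nu_1,\nu_2$ lie in the span of these four vectors. This span is therefore constant, and $\gamma$ lies on a great $3$-sphere. Identify the span with the quaternions $\Hq$, so that $(\gamma,\ta,\nu_1,\nu_2)$ is a positive orthonormal basis.

The \emph{left part} of $\gamma$ is the closed Lipschitz curve
\[
\alpha=\ta\,\gamma^{-1}:\R/L\Z\to\Sp^2\subset\mathrm{Im}\,\Hq .
\]
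Let $R$ denote left multiplication by $\alpha$, so that $R\nu_1=\nu_2$ and $R\nu_2=-\nu_1$. For a normal field $w$ in $\Hq$, the quaternion $w\gamma^{-1}$ is imaginary and orthogonal to $\alpha$. From $(\gamma^{-1})'=-\gamma^{-1}\alpha$ we get
\begin{equation}\label{left}
\alpha'=a\gamma^{-1},\qquad(w\gamma^{-1})'=(\dot w+Rw)\gamma^{-1}-\ip wa\,\alpha .
\end{equation}

\begin{lemma}\label{axis}
Set $w=\dot p-Rp$ and $J=\omega AB$. The vector $b=k\rho\,\alpha+w\gamma^{-1}\in\mathrm{Im}\,\Hq$ is constant and is never parallel to $\alpha$. The longitude $\varphi$ of $\alpha$ around the axis $b$ satisfies
\[
\varphi'=-\frac{k|b|\,(J+\rho^2)}{\rho\,(|b|^2-k^2\rho^2)},\qquad|b|^2=\omega^2(A^2+B^2)+2J .
\]
\end{lemma}

\begin{proof}
We have $\dot w+Rw=\ddot p+p=-k^2p=-k\rho a$ and $\ip wa=k\rho'$. So $b'=0$ by \eqref{left}. Next, $\ip{\dot p}{Rp}=-J$, and so
\[
|b\times\alpha|^2=|w|^2=|\dot p|^2+\rho^2+2J .
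\]
This is positive because $p$ and $\dot p$ never vanish together. It also gives the value of $|b|^2=k^2\rho^2+|w|^2$. Finally,
\[
\varphi'=\frac{|b|\,\ip b{\alpha\times\alpha'}}{|b\times\alpha|^2}=\frac{|b|\,\ip w{Ra}}{|w|^2},\qquad
\ip w{Ra}=-\frac k\rho\,(J+\rho^2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thD}}

The curve $\alpha$ is closed and $\varphi'<0$ almost everywhere, so
\begin{equation}\label{turn}
L\cdot\av{|\varphi'|}\geq2\pi .
\end{equation}
The function $\rho^2=A^2\cos^2(\omega s)+B^2\sin^2(\omega s)$ has period $L$. So either it is constant or $L$ is a multiple of $\pi/\omega$. In both cases, means of functions of $\rho$ can be computed over $[0,\pi/\omega]$.

Put $\beta=|b|^2$ and $\Pi=(A+\omega B)(B+\omega A)$. Direct computation gives
\[
\beta-k^2A^2=(A+\omega B)^2,\qquad\beta-k^2B^2=(B+\omega A)^2,\qquad\beta+k^2J=\omega\Pi .
\]
The mean of $1/(X^2\cos^2+Y^2\sin^2)$ is $1/(XY)$ for $X,Y>0$. Hence the mean of $1/(\beta-k^2\rho^2)$ is $1/\Pi$, and the mean of $J^2/\rho^2$ is $\omega^2AB$ (also when $B=0$). Consider the function
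\[
Q=\frac{(J+\rho^2)^2}{\rho^2(\beta-k^2\rho^2)}
=-\frac1{k^2}+\frac{J^2}{\beta\rho^2}+\frac{(\beta+k^2J)^2}{k^2\beta\,(\beta-k^2\rho^2)} .
\]
Its mean satisfies
\[
k^2\beta\,\av Q=-\beta+k^2\omega^2AB+\omega^2\Pi=\omega(\omega-1)\big(\Pi+(\omega+1)^2AB\big).
\]
Moreover, $\Pi=(\omega+1)^2AB+\omega(A-B)^2\geq(\omega+1)^2AB$. By Lemma~\ref{axis} and the Cauchy--Schwarz inequality,
\[
\Big(\av{|\varphi'|}\Big)^2\leq\frac{k^2\beta\,\av Q}\Pi\leq2\omega(\omega-1).
\]
Together with \eqref{turn}, this is the required bound.

For $k=\kappa_m$ we have $\omega=1+\frac1{2m(m+1)}$, and therefore
\begin{equation}\label{match}
2\omega(\omega-1)=(2\pi/L_m)^2 .
\end{equation}
The helix of length $L_m$ in Example~\ref{helix} is critical. Indeed, a variation changes its length by $O(\eps)$, so by \eqref{gapeq} and \eqref{square} it decreases $K$ by at most $O(\eps^2)$. This helix gives equality. \qed

\section{The spaces $\cC\Sp^n(\kappa)$}\label{sec5}

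We now prove the two main results. Proposition~\ref{unstable} will deform any curve to one of very small curvature, so we begin with such curves.

\subsection{Curves of small curvature}

The next lemma is standard; compare \cite{Gro78}. We will apply it to $V=V_2(\R^{n+1})$, which is simply connected because $n\geq3$.

\begin{lemma}\label{loops}
Let $V$ be a closed simply connected Riemannian manifold. There is a constant $C_V$ such that, for every integer $N\geq1$, every $1$-Lipschitz map $\R/N\Z\to V$ is homotopic to a constant through $C_V$-Lipschitz maps.
\end{lemma}

\begin{proof}
Fix $o\in V$. Reparametrize so that the map is constant on the first and last thirds of each interval $[j,j+1]$. Use these thirds to slide the image of each integer to $o$ along a minimizing geodesic. During this homotopy the Lipschitz constant is at most $c=3\max(1,\operatorname{diam}V)$. At the end, each interval carries a $c$-Lipschitz loop based at $o$.

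The set of such loops is compact for the uniform topology. So each is uniformly close to one of finitely many smooth loops based at $o$, and is joined to it by geodesic interpolation with a bounded Lipschitz constant. Fix a smooth based null-homotopy for each of these finitely many loops, and apply the resulting homotopies on all the intervals.
\end{proof}

\begin{proposition}\label{small}
There exists $\eta\in(0,\kappa)$ such that every normalized curve with $K\leq\eta$ is equivalent to an iterated great circle.
\end{proposition}

\begin{proof}
Consider first a long curve $\gamma$ with $K(\gamma)\leq\eta$, parametrized by arc length. Put $\eps=\eta+1/L$; implied constants depend only on $n$. Let $m$ be an integer nearest to $L/2\pi$, and let $\theta=2\pi ms/L$. Then $\theta'=1+O(\eps)$. The vectors
\[
A=\gamma\cos\theta-\ta\sin\theta,\qquad B=\gamma\sin\theta+\ta\cos\theta
\]
form a loop $\Phi=(A,B):\R/L\Z\to V$, and
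\[
\gamma=A\cos\theta+B\sin\theta,\qquad\ta=-A\sin\theta+B\cos\theta .
\]
Since $A'=(1-\theta')B-a\sin\theta$ and $B'=-(1-\theta')A+a\cos\theta$, the loop $\Phi$ is $O(\eps)$-Lipschitz. Rescale the parameter and apply Lemma~\ref{loops} with $N=O(\eps L)$, which is possible because $\eps L\geq1$. We obtain a homotopy $\Phi_u$ from $\Phi_0=\Phi$ to a constant $\Phi_1$, through $O(\eps)$-Lipschitz loops.

Let $(A_u,B_u)=\chi_1*\Phi_u$, convolving in the variable $s$. This pair is within $O(\eps)$ of $\Phi_u$, and its first two derivatives are $O(\eps)$. Hence the maps $x=x_u=A_u\cos\theta+B_u\sin\theta$ satisfy
\[
|x|=1+O(\eps),\qquad|x'|=1+O(\eps),\qquad\ip x{x'}=O(\eps),\qquad x''+x=O(\eps).
\]
The same estimates hold on the segment from $\gamma$ to $x_0$, because $x_0-\gamma$ and $x_0'-\ta$ are $O(\eps)$. By \eqref{curv}, all these maps are admissible and have $K=O(\eps)$ when $\eps$ is small. Moreover $x_1^\natural\in G_m$. This proves the statement for curves with $L\geq\ell$, if $\ell$ is large and $\eta$ is small.

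Suppose that the statement failed for curves with $L\leq\ell$, for every $\eta$. We would get a sequence of counterexamples with $K\to0$. A subsequence converges to a curve with $K=0$, that is, to an iterated great circle. This contradicts Lemma~\ref{closed}.
\end{proof}

\subsection{Proof of Theorem~\ref{thA}}

For $m\leq M$ we have $\kappa\leq\kappa_m$. By Lemma~\ref{gap}, no curve in $\cC\Sp^n(\kappa)$ has length $L_m$. The sets $\cC_1,\dots,\cC_{M+1}$ are therefore open and form a partition of $\cC\Sp^n(\kappa)$. For $m\leq M$, the iterated great circles in $\cC_m$ form the connected set $G_m$. Those in $\cC_{M+1}$ form the sets $G_m$ with $m>M$. These are joined to one another by the helices of Example~\ref{helix}, because $\kappa_m<\kappa$ for $m>M$.

It remains to show that each normalized curve $\gamma_0$ with $K(\gamma_0)<\kappa$ is equivalent to an iterated great circle. Let $\eta$ be as in Proposition~\ref{small}. By Lemma~\ref{gap}, curves with $K<\kappa$ have length at least $L_*=2\pi/\sqrt{1+\kappa^2}$. Choose $0<\delta\leq\eta/4$ so small that
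\[
c=K(\gamma_0)+\delta\log\big(L(\gamma_0)/L_*\big)<\kappa .
\]
A curve $\gamma$ equivalent to $\gamma_0$ with $F_\delta(\gamma)\leq F_\delta(\gamma_0)$ satisfies $K(\gamma)\leq c$ and $L(\gamma)\leq L_*e^{c/\delta}$. By compactness, lower semicontinuity and Lemma~\ref{closed}, the functional $F_\delta$ attains its minimum on the equivalence class of $\gamma_0$, at a curve $\gamma$ with $K(\gamma)\leq c$.

If $K(\gamma)>\eta$, Proposition~\ref{unstable} gives a path $(\gamma+\eps\xi+\eps^2\zeta)^\natural$, for suitable variations $\xi$ and $\zeta$, on which $F_\delta<F_\delta(\gamma)$ for small $\eps>0$. Along it $K\leq c+O(\eps)$, so these curves are equivalent to $\gamma$. This contradicts minimality. Hence $K(\gamma)\leq\eta$, and Proposition~\ref{small} applies. \qed

\subsection{Proof of Theorem~\ref{thB}}

Fix $m\leq M$. For $0\leq c<\kappa$, let $X_c$ be the set of normalized curves with $K\leq c$ and $L_{m-1}\leq L\leq L_m$. The sets $X_c$ are compact, $X_c=\bigcap_{c'>c}X_{c'}$, and $X_0=G_m$. By Lemma~\ref{gap}, the length cannot reach $L_{m-1}$ or $L_m$ during a homotopy with $K<\kappa$.

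No curve in $X_c$ is critical. Indeed, the bound in Theorem~\ref{thD} is strictly decreasing in $K$. So by \eqref{match}, a critical curve with $K<\kappa\leq\kappa_m$ has length greater than $L_m$.

\begin{lemma}\label{deform}
\emph{(a)} For $0<c<\kappa$, there is $\eps>0$ such that the identity of the pair $(X_{c+\eps},G_m)$ is homotopic to a map with image in $X_{c-\eps}$.

\emph{(b)} There is $\eps>0$ such that the inclusion $(X_\eps,G_m)\subset(X_{\kappa/2},G_m)$ is homotopic, as a map of pairs, to a map with image in $G_m$.
\end{lemma}

\begin{proof}
Let $r$ and $C$ be the constants of Lemma~\ref{aver} for $\cN(\kappa,L_m)$.

(a) For each $\gamma\in X_c$ there is $\gamma^*\in X_c$ with
\begin{equation}\label{target}
\|\gamma^*-\gamma\|<r,\qquad K(\gamma^*)+C\|\gamma^*-\gamma\|^2<c .
\end{equation}
If $K(\gamma)<c$, take $\gamma^*=\gamma$. If $K(\gamma)=c$, take $\gamma^*=(\gamma+u\xi)^\natural$, where $\xi$ decreases $K$ to first order and $u>0$ is small. Then $K(\gamma^*)\leq c-\sigma u$, while $\|\gamma^*-\gamma\|=O(u)$ because $\gamma'$ is Lipschitz. So \eqref{target} holds.

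For fixed $\gamma^*$, condition \eqref{target} is open in $\gamma$. By compactness there are finitely many open sets $U_i$ of normalized curves covering $X_c$, curves $\gamma_i^*\in X_c$, and $\eps>0$, such that
\[
\|\gamma_i^*-\gamma\|<r,\qquad K(\gamma_i^*)+C\|\gamma_i^*-\gamma\|^2\leq c-\eps\qquad\text{for }\gamma\in U_i .
\]
Since $G_m$ is closed, we can arrange that $U_i$ meets $G_m$ only if $\gamma_i^*\in G_m$. After decreasing $\eps$, we have $c+\eps<\kappa$ and the sets $U_i$ cover $X_{c+\eps}$. Take a subordinate partition of unity $(\psi_i)$ on $X_{c+\eps}$ and define
\[
H_u(\gamma)=\Big((1-u)\gamma+u\sum_i\psi_i(\gamma)\gamma_i^*\Big)^\natural,\qquad0\leq u\leq1 .
\]
Lemma~\ref{aver}, with $\gamma_0=\gamma$, gives $K(H_u(\gamma))\leq c+\eps$ and $K(H_1(\gamma))\leq c-\eps$. An admissible convex combination of elements of $G_m$ has the form $A\cos(m\theta)+B\sin(m\theta)$ with $A\wedge B\neq0$, so its normalization lies in $G_m$. Hence $H_u(G_m)\subset G_m$.

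(b) Cover $G_m$ by finitely many balls $U_i$ with centers $\gamma_i^*\in G_m$ and radius $r'<r$, where $Cr'^2\leq\kappa/2$. They cover $X_\eps$ for some $\eps\in(0,\kappa/2)$. The same formula for $H_u$ gives the required homotopy.
\end{proof}

Call $c\in[0,\kappa)$ \emph{good} if, for some $c'\in[c,\kappa)$, the inclusion $(X_c,G_m)\subset(X_{c'},G_m)$ is homotopic as a map of pairs to a map into $G_m$. The good values form an interval. It contains a positive number by (b), and its supremum cannot be less than $\kappa$ by (a). So every $c<\kappa$ is good.

Now consider a map from a disc to $\cC_m$ which sends the boundary into $G_m$. After normalization, its image lies in some $X_c$ with $c<\kappa$. It can therefore be deformed into $G_m$, with the boundary staying in $G_m$, through normalized curves with $\sup K<\kappa$. By Lemma~\ref{smooth} and the discussion after it, such a deformation also exists in $\cC_m$. Thus $G_m\subset\cC_m$ is a weak homotopy equivalence. The space $\cC_m$ is a metrizable Banach manifold, so it has the homotopy type of a CW complex (\cite{Pal66}). Whitehead's theorem completes the proof. \qed

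\begin{Rem}\label{last}
\normalfont
The last component behaves differently. By \cite{Sma58}, the map $\gamma\mapsto(\gamma,\ta)$ is a weak homotopy equivalence from the space of all closed regular curves to the free loop space $\Lambda V$. We claim that $H_j(\cC_{M+1})\to H_j(\Lambda V)$ is onto for every $j$.

The group $H_j(\Lambda V)$ is finitely generated, so it is carried by a compact family of smooth loops $\Phi=(A,B)$. For large $m$, the curves $A(\theta)\cos(m\theta)+B(\theta)\sin(m\theta)$ have $K=O(1/m)$ and belong to $\cC_{M+1}$. Their images in $\Lambda V$ are uniformly close to $R_m\Phi$, where $R_m$ rotates the pair $\Phi(\theta)$ in its own plane by the angle $m\theta$. Since $R_m$ is a homeomorphism of $\Lambda V$, the claim follows.
\end{Rem}

\end{document}
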